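\documentclass[11pt]{article}
\renewcommand{\baselinestretch}{1.2}
\usepackage{amsmath,amssymb,amsfonts,amsthm,enumerate}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{main}{Main Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newtheorem*{rems}{Remarks}
\newenvironment{remarks}{\begin{rems}\begin{enumerate}}{\end{enumerate}\end{rems}}
\newenvironment{items}{\begin{enumerate}[\rm (i)]}{\end{enumerate}}
\newenvironment{alphitems}{\begin{enumerate}[\rm (a)]}{\end{enumerate}}

\newcommand{\N}{{\mathbb N}}
\newcommand{\I}{{\mathbb I}}
\newcommand{\A}{{\mathfrak A}}
\newcommand{\B}{{\mathfrak B}}
\newcommand{\Hilbert}{{\mathfrak H}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cL}{{\mathcal L}}
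\newcommand{\Tensor}{\hat{\otimes}}
\newcommand{\dd}{\boldsymbol{d}}

\title{What if $\cB(\ell^p)$ were amenable?}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
Daws and Runde showed that amenability passes from $\cB(\ell^p(E))$ to $\ell^\infty(\cB(\ell^p(E)))$ for every Banach space $E$. For $p\in(1,\infty)$, they went on from $\cB(\ell^p)$ to $\ell^\infty(\cK(\ell^p))$, and from there to $\ell^\infty(\I,\cK(F))$ for all index sets $\I$ and all infinite-dimensional $\cL^p$-spaces $F$. We give a simpler proof. The first step becomes one application of the Leibniz rule, and the others need only two explicit maps between tensor products; this also closes a known gap in the passage to arbitrary index sets. As a supplement, we give a short proof that neither $\cB(\ell^p)$ nor $\ell^\infty(\cK(\ell^p))$ is amenable, without property $(T)$, expanders, or the non-commutative Mazur map.
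\end{abstract}

\section*{Introduction}

When B.\ E.\ Johnson introduced amenable Banach algebras in \cite{Joh1}, he asked if the algebra $\cB(E)$ of all bounded operators on an infinite-dimensional Banach space $E$ could be one of them. For $E=\ell^2$, a negative answer came from the theory of $C^\ast$-algebras (\cite{Was}, \cite{Con}). Much later, C.\ J.\ Read obtained the same answer for $E=\ell^1$ (\cite{Rea}), and his argument was streamlined by G.\ Pisier (\cite{Pis}) and N.\ Ozawa (\cite{Oza}).

The way to the other $\ell^p$-spaces was opened by M.\ Daws and V.\ Runde with the following result (\cite[Theorem 2.1 and Corollaries 2.2 and 4.4]{DR}). In it, $\cK(E)$ is the algebra of compact operators on $E$, the bounded families in a Banach algebra $\A$ indexed by $\I$ form the algebra $\ell^\infty(\I,\A)$, and $\ell^\infty(\A):=\ell^\infty(\N,\A)$.

\begin{main}
\begin{items}
\item Let $E$ be a Banach space, and let $X=\ell^p(E)$ with $p\in[1,\infty)$ or $X=c_0(E)$. Then $\cB(X)$ is amenable if and only if $\ell^\infty(\cB(X))$ is.
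\item Let $p\in(1,\infty]$, and let $X=\ell^p$, or $X=c_0$ if $p=\infty$. If $\cB(X)$ is amenable, then so is $\ell^\infty(\cK(X))$.
\item Let $p$ and $X$ be as in \emph{(ii)}. If $\ell^\infty(\cK(X))$ is amenable, then so is $\ell^\infty(\I,\cK(F))$ for every set $\I$ and every infinite-dimensional $\cL^p$-space $F$.
\end{items}
\end{main}

Our purpose is to give a simpler proof of this theorem. The later accounts known to us (\cite{Run1}, \cite{Run2}, \cite{Cho}) either quote it or outline the original argument.

In \cite{DR}, part (i) is proved by embedding $\ell^\infty(\cB(X))$ into $\cB(X)$ and transporting an approximate diagonal with the help of a projection and two one-sided module maps, each given by a strongly convergent series. We use the opposite embedding, of $\cB(X)$ into $\ell^\infty(\cB(X))$ as the constant sequences, and observe that a derivation which vanishes on the constants is inner for purely algebraic reasons. No tensor products and no limits occur.

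For (ii) and (iii), the proof in \cite{DR} uses the theorem on ideals with bounded approximate identities, a local criterion for ultra-amenability, and a theorem of Gr{\o}nb{\ae}k, Johnson, and Willis on corners of amenable algebras (\cite[Theorem 6.2]{GJW}). One implication in the criterion, the one that leads to arbitrary index sets, was later found to be unproven (\cite[Section 6]{Run2}). We need none of these three results. The index set is changed by composing with a map $\I\to\N$, and a single formula changes both the space and the class of operators. The proof of the Main Theorem is complete at the end of Section \ref{sec:Lp}.

Finally, Runde used the results of \cite{DR} to show that $\cB(\ell^p)$ is never amenable, and neither is $\ell^\infty(\cK(\ell^p))$ for $p\in(1,\infty)$ (\cite{Run1}). This contains (ii) and (iii) for finite $p$, though not (i). His proof rests on property $(T)$ for $\mathrm{SL}(3,\mathbb Z)$, the non-commutative Mazur map, and estimates for $p$-summing norms.\footnote{Much shorter proofs for $\cB(\ell^p)$ are proposed in the preprint \cite{DN}. They depend on \cite[Theorem 2.5]{DN}, whose proof appears to be flawed: the intended virtual diagonal for an algebra $\B$ lies in $(\A\Tensor\A)^{\ast\ast}$ for a closed ideal $\A$ of $\B$, and such an element cannot be a virtual diagonal unless $\A=\B$.} In Section \ref{sec:non}, which the Main Theorem does not require, we replace these tools by the fact that a finite forest has fewer edges than vertices.

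\section{Amenable Banach algebras}

Let $\A$ be a Banach algebra, and let $W$ be a Banach $\A$-bimodule. A \emph{derivation} is a bounded linear map $D\colon\A\to W$ with $D(ab)=(Da)\cdot b+a\cdot Db$ for $a,b\in\A$. It is \emph{inner} if there is $\xi\in W$ with $Da=\xi\cdot a-a\cdot\xi$ for $a\in\A$. We begin with the original definition from \cite{Joh1}.

\begin{definition}
A Banach algebra $\A$ is \emph{amenable} if every derivation from $\A$ into the dual of a Banach $\A$-bimodule is inner.
\end{definition}

Amenability clearly passes to quotients.

From Section \ref{sec:Lp} on, we also use diagonals. The projective tensor product $\A\Tensor\A$ is a bimodule through $a\cdot(x\otimes y)=ax\otimes y$ and $(x\otimes y)\cdot a=x\otimes ya$, and $\Delta(x\otimes y)=xy$ defines a contraction $\Delta\colon\A\Tensor\A\to\A$. For a finite set $\Omega\subset\A$ and $\epsilon>0$, we call a finite sum $\dd$ of elementary tensors an \emph{$(\Omega,\epsilon)$-diagonal} if
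\[
  \|a\cdot\dd-\dd\cdot a\|\le\epsilon\quad\text{and}\quad\|a\Delta\dd-a\|\le\epsilon\qquad(a\in\Omega).
\]
By \cite{Joh2}, $\A$ is amenable if and only if there is $C>0$ such that, for all $\Omega$ and $\epsilon$, there is an $(\Omega,\epsilon)$-diagonal of norm less than $C$. We call such a $C$ a \emph{bound} for $\A$. To verify the condition, it suffices to consider subsets $\Omega$ of the unit ball.

\section{Amenability of $\cB(\ell^p(E))$ and $\ell^\infty(\cB(\ell^p(E)))$}

Here is part (i) of the Main Theorem.

\begin{theorem}\label{thm:B}
Let $E$ be a Banach space, and let $X=\ell^p(E)$ with $p\in[1,\infty)$ or $X=c_0(E)$. Then $\B:=\cB(X)$ is amenable if and only if $\A:=\ell^\infty(\cB(X))$ is.
\end{theorem}

\begin{proof}
As $\B$ is a quotient of $\A$, only one direction needs proof. Suppose that $\B$ is amenable, and identify it with the constant sequences in $\A$.

The space $X$ is isometrically the $\ell^p$-sum, or the $c_0$-sum, of a sequence of copies of itself. Let $u_n,v_n\in\B$ be the $n$-th coordinate map and the inclusion of the $n$-th copy, so that $u:=(u_n)_n$ and $v:=(v_n)_n$ lie in $\A$. Given $a=(a_n)_n\in\A$, let $b\in\B$ be the operator that acts as $a_n$ on the $n$-th copy for each $n$. Then
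\[
  uv=1,\qquad au=ub,\qquad\text{and}\qquad va=bv.
\]

Let $D$ be a derivation from $\A$ into a dual module. After subtracting an inner derivation, we may suppose that $D$ vanishes on $\B$; in particular, $D1=0$, so that $(Da)\cdot1=Da$. Applying $D$ to $au=ub$ gives $(Da)\cdot u+a\cdot Du=(Du)\cdot b$. Multiplying by $v$ on the right, we obtain
\[
  Da=\xi\cdot a-a\cdot\xi,\qquad\text{where }\xi:=(Du)\cdot v.
\]
Since $\xi$ does not depend on $a$, the derivation $D$ is inner.
\end{proof}

\begin{remark}
The decomposition of $X$ is also the starting point in \cite{DR}, and making a derivation vanish on an amenable subalgebra is a standard device. What we add is that nothing else is needed. The computation uses neither the continuity of $D$ nor a predual, so it proves more: a derivation from $\A$ into any bimodule, bounded or not, is inner as soon as its restriction to the constants is.
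\end{remark}

\section{Amenability of $\ell^\infty(\I,\cK(F))$ for $\cL^p$-spaces}\label{sec:Lp}

We first change the index set.

\begin{lemma}\label{lem:index}
Let $\A$ be a separable Banach algebra such that $\ell^\infty(\A)$ is amenable. Then $\ell^\infty(\I,\A)$ is amenable for every set $\I$.
\end{lemma}

\begin{proof}
Let $C$ be a bound for $\ell^\infty(\A)$, let $a_1,\dots,a_m$ lie in the unit ball of $\ell^\infty(\I,\A)$, and let $\epsilon>0$. Choose $b_1,\dots,b_m$ in the unit ball of $\ell^\infty(\A)$ such that the tuples $(b_1(n),\dots,b_m(n))$ with $n\in\N$ are dense in the $m$-th power of the unit ball of $\A$. Then there is a map $\sigma\colon\I\to\N$ with $\|a_j-b_j\circ\sigma\|\le\epsilon$ for all $j$, and $\theta(b):=b\circ\sigma$ defines a contractive homomorphism from $\ell^\infty(\A)$ to $\ell^\infty(\I,\A)$. If $\dd$ is a $(\{b_1,\dots,b_m\},\epsilon)$-diagonal of norm less than $C$, then $(\theta\otimes\theta)\dd$ is an $(\{a_1,\dots,a_m\},(2C+2)\epsilon)$-diagonal of norm less than $C$.
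\end{proof}

Let $p\in[1,\infty]$, with conjugate exponent $p'$. A Banach space is an \emph{$\cL^p$-space} if, for some $\lambda\ge1$, each of its finite-dimensional subspaces lies in a subspace at Banach--Mazur distance at most $\lambda$ from some $\ell^p_n$. Examples are $\ell^p$ and, for $p=\infty$, the space $c_0$. We quote three standard facts, all of which are used in \cite{DR} as well.
\begin{alphitems}
\item The dual of an $\cL^p$-space is an $\cL^{p'}$-space (\cite[Theorem III(a)]{LR}).
\item After enlarging $\lambda$, one can take the subspaces in the definition to be ranges of projections of norm at most $\lambda$ (\cite[Theorem III(c)]{LR}). Thus $\cL^p$-spaces have the bounded approximation property.
\item If $F^\ast$ has the bounded approximation property, then $\cK(F)$ has a bounded two-sided approximate identity of finite rank operators (\cite[Theorem 3.3]{GW}).
\end{alphitems}
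They enter only through the following variant of \cite[Lemma 4.2]{DR}.

\begin{lemma}\label{lem:fac}
Let $E$ and $F$ be infinite-dimensional $\cL^p$-spaces. Then there are bounded nets of finite rank operators $u_\alpha\colon E\to F$ and $v_\alpha\colon F\to E$ such that $(u_\alpha v_\alpha)_\alpha$ is an approximate identity for $\cK(F)$.
\end{lemma}

\begin{proof}
Let $\lambda$ be as in (b) for both spaces. By (a)--(c), $\cK(F)$ has a bounded approximate identity $(e_\alpha)_\alpha$ of finite rank operators. The range of $e_\alpha$ lies in a subspace $Y$ at distance at most $\lambda$ from some $\ell^p_n$. By (b), the identity of $\ell^p_m$ factors through $E$ with constant $\lambda^2$ for some $m\ge n$. So there are $S\colon Y\to E$ and $R\colon E\to Y$ with $RS=\mathrm{id}_Y$, $\|S\|\le1$, and $\|R\|\le\lambda^3$. Set $u_\alpha:=R$ and $v_\alpha:=Se_\alpha$.
\end{proof}

\begin{proposition}\label{prop:space}
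Let $p\in[1,\infty]$, let $E$ and $F$ be infinite-dimensional $\cL^p$-spaces, and let $\B$ be $\ell^\infty(\I,\cK(E))$ or $\ell^\infty(\I,\cB(E))$. If $\B$ is amenable, then so is $\A:=\ell^\infty(\I,\cK(F))$.
\end{proposition}

\begin{proof}
Let $C$ be a bound for $\B$, and let $M$ bound the nets of Lemma \ref{lem:fac} for both $(E,F)$ and $(F,E)$. Let $\Omega$ be a finite subset of the unit ball of $\A$, and let $\epsilon>0$. Families of operators indexed by $\I$ are multiplied coordinatewise and carry the supremum norm. We write $x\approx y$ if $\|x-y\|\le c\,\epsilon$ with $c$ depending only on $C$ and $M$.

Applying Lemma \ref{lem:fac} in each coordinate, we get families $u\colon E\to F$ and $v\colon F\to E$ of finite rank operators, of norm at most $M$, with $uva\approx a\approx auv$ for $a\in\Omega$. Take a $(v\Omega u,\epsilon)$-diagonal $\dd=\sum_{k=1}^rx_k\otimes y_k$ for $\B$ with $\sum_k\|x_k\|\le C$ and $\|y_k\|\le1$. Each coordinate of $y_kv$ has finite rank, and an approximate identity for $\cK(E)$ converges pointwise to $\mathrm{id}_E$. Hence Lemma \ref{lem:fac}, with the spaces interchanged, yields families $w\colon F\to E$ and $z\colon E\to F$ of norm at most $M$ with $wzy_kv\approx y_kv$ for all $k$. The map
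\[
  \Theta\colon\B\Tensor\B\to\A\Tensor\A,\qquad x\otimes y\mapsto uxw\otimes zyv
\]
has norm at most $M^4$. For $a\in\Omega$ and $b:=vau$, we have $au\approx ub$ and $va\approx bv$. Therefore
\[
  a\cdot\Theta\dd\approx\Theta(b\cdot\dd)\approx\Theta(\dd\cdot b)\approx(\Theta\dd)\cdot a
\]
and
\[
  a\,\Delta\Theta\dd\approx au(\Delta\dd)v\approx ub(\Delta\dd)v\approx ubv=uvauv\approx a.
\]
Since $\|\Theta\dd\|\le CM^4$, the algebra $\A$ is amenable.
\end{proof}

\begin{proof}[Proof of the Main Theorem]
Part (i) is Theorem \ref{thm:B}. Part (ii) follows from it and Proposition \ref{prop:space} with $E=F=X$ and $\I=\N$. As $\cK(X)$ is separable, part (iii) follows from Lemma \ref{lem:index} and Proposition \ref{prop:space} with $E=X$.
\end{proof}

\begin{remarks}
\item Proposition \ref{prop:space} also contains the dichotomy \cite[Theorem 4.3]{DR} for all $p\in[1,\infty]$. The idea of transferring amenability along factorizations of finite rank operators is due to \cite{GJW}; maps resembling $\Theta$ appear in \cite[Section 3]{BG}.
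\item Lemma \ref{lem:index} is the implication (i) $\Longrightarrow$ (ii) of \cite[Theorem 3.2]{DR}. Taking quotients, we find that all ultrapowers of $\A$ are amenable. The converse, which is affected by the same gap, is not needed for the Main Theorem, and we do not address it.
\end{remarks}

\section{Non-amenability of $\cB(\ell^p)$ and $\ell^\infty(\cK(\ell^p))$}\label{sec:non}

In this section, which does not use Section \ref{sec:Lp}, we show directly that the hypotheses in (ii) and (iii) of the Main Theorem are never met. Throughout, $p\in[1,\infty]$, and $X=\ell^p$, or $X=c_0$ if $p=\infty$.

For $T\in\cB(X)$ and $x,y\in\N$, let $T(x,y)$ be the $x$-th coordinate of $T\delta_y$. The rows of this matrix have norm at most $\|T\|$ in $\ell^{p'}$, and its columns have norm at most $\|T\|$ in $\ell^p$. Thus
\begin{equation}\label{eq:holder}
  \sum_{y=1}^\infty|S(x,y)T(y,x)|\le\|S\|\|T\|\qquad(S,T\in\cB(X),\ x\in\N).
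\end{equation}
If $p\ne2$, these products are, on average, concentrated on boundedly many $x$ for each $y$:

\begin{lemma}\label{lem:sparse}
Let $p\ne2$, let $S,T\in\cB(X)$, let $G\subset\N$ be finite, and let $m\in\N$. Then there are sets $A_y\subset G$ with $|A_y|\le m$ such that
\[
  \sum_{y=1}^\infty\ \sum_{x\in G\setminus A_y}|S(x,y)T(y,x)|\le m^{-\left|\frac12-\frac1p\right|}\,|G|\,\|S\|\|T\|.
\]
\end{lemma}

\begin{proof}
Replacing $(S,T)$ by $(T^\ast,S^\ast)$ leaves the products unchanged. So we may suppose that $p>2$, provided that we admit $X=\ell^\infty$ too.

Set $w(y):=\left(\sum_{x\in G}|T(y,x)|^2\right)^{1/2}$, and let $\xi:=\sum_{x\in G}\pm\delta_x$ with independent, uniformly distributed signs. Then $w^2=\mathbb E|T\xi|^2$ pointwise, and the triangle inequality in $\ell^{p/2}$ gives
\[
  \|w\|_p^2\le\mathbb E\|T\xi\|_p^2\le|G|^{2/p}\|T\|^2.
\]
Let $A_y$ consist of $m$ points $x\in G$ at which $|T(y,x)|$ is largest, or of all of $G$ if $|G|\le m$. The vector $(T(y,x))_{x\in G\setminus A_y}$ has $\ell^2$-norm at most $w(y)$ and $\ell^\infty$-norm at most $m^{-1/2}w(y)$, hence $\ell^p$-norm at most $m^{1/p-1/2}w(y)$. Taken together over all $y$, these vectors thus have $\ell^p$-norm at most $m^{1/p-1/2}|G|^{1/p}\|T\|$. The array $(S(x,y))_{x\in G,\,y\in\N}$ has $\ell^{p'}$-norm at most $|G|^{1/p'}\|S\|$. Now apply H\"older's inequality.
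\end{proof}

Let $\Gamma$ be the free group on two generators $s$ and $t$. Being residually finite, it has, for each $n\in\N$, a finite quotient $G_n$ in which no non-empty reduced word of length at most $n$ is trivial. If $G$ is $\Gamma$ or some $G_n$, and if $f\in\ell^1(G\times\N)$, we set
\[
  (gf)(x,y):=f(g^{-1}x,y)\quad(g\in\Gamma)\qquad\text{and}\qquad\partial f:=\|sf-f\|_1+\|tf-f\|_1.
\]

\begin{lemma}\label{lem:forest}
Let $f\in\ell^1(G\times\N)$. Suppose that $G=\Gamma$, or that $G=G_n$ and each $f(\cdot,y)$ is supported on at most $n$ points. Then $\partial f\ge2\|f\|_1$.
\end{lemma}

\begin{proof}
We may treat each $y$ separately and replace $f$ by $|f|$. Integrating over level sets, we may then suppose that $f$ is the indicator function of a finite set $A\subset G$, with $|A|\le n$ if $G=G_n$. For each $g\in\{s,t\}$ and each $x\in A\cap g^{-1}A$, draw an edge between $x$ and $gx$. A cycle in this graph, including a loop or a double edge, would spell a non-empty reduced word of length at most $|A|$ that is trivial in $G$. So the graph is a forest, and its number $N$ of edges is at most $|A|$. Hence $\partial f=4|A|-2N\ge2|A|$.
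\end{proof}

\begin{theorem}\label{thm:non}
Neither $\ell^\infty(\cK(X))$ nor $\cB(X)$ is amenable.
\end{theorem}

\begin{proof}
Let $\A$ be $\ell^\infty(\cK(X))$ or $\ell^\infty(\cB(X))$. By Theorem \ref{thm:B}, it suffices to show that $\A$ is not amenable. Write $a^{(n)}$ for the $n$-th coordinate of $a\in\A$, regard each $G_n$ as a subset of $\N$, and set
\[
  \tau_n(a):=\frac1{|G_n|}\sum_{x\in G_n}a^{(n)}(x,x).
\]
For $g\in\Gamma$, define $\lambda(g)\in\A$ by letting $\lambda(g)^{(n)}\delta_x$ be $\delta_{gx}$ if $x\in G_n$ and $0$ otherwise. For $\dd\in\A\Tensor\A$, set $g\ast\dd:=\lambda(g)\cdot\dd\cdot\lambda(g^{-1})$.

Assume that $\A$ is amenable. Let $\epsilon:=\frac16$, and let $\dd=\sum_{k=1}^ra_k\otimes b_k$ be an $(\Omega,\epsilon)$-diagonal for $\Omega:=\{\lambda(1),\lambda(s),\lambda(t)\}$. We have $g\ast\dd-1\ast\dd=\lambda(1)\cdot(\lambda(g)\cdot\dd-\dd\cdot\lambda(g))\cdot\lambda(g^{-1})$ and $\tau_n(\Delta\dd)-1=\tau_n(\lambda(1)\Delta\dd-\lambda(1))$, so that
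\begin{equation}\label{eq:almost}
  \|g\ast\dd-1\ast\dd\|\le\epsilon\quad(g=s,t)\qquad\text{and}\qquad|\tau_n(\Delta\dd)-1|\le\epsilon\quad(n\in\N).
\end{equation}

\emph{The case $p\ne2$.} Choose $m$ with $m^{-|1/2-1/p|}\sum_k\|a_k\|\|b_k\|\le\epsilon$, and let $n:=rm$. By (\ref{eq:holder}),
\[
  \Phi(a\otimes b)(x,y):=\frac1{|G_n|}\,a^{(n)}(x,y)\,b^{(n)}(y,x)
\]
defines a contraction $\Phi\colon\A\Tensor\A\to\ell^1(G_n\times\N)$. Set $f:=\Phi\dd$. Then $\Phi(g\ast\dd)=gf$ for $g\in\Gamma$, and the values of $f$ add up to $\tau_n(\Delta\dd)$. So (\ref{eq:almost}) gives
\begin{equation}\label{eq:f}
  \partial f\le2\epsilon\qquad\text{and}\qquad\|f\|_1\ge1-\epsilon.
\end{equation}
Applying Lemma \ref{lem:sparse} to each of the $r$ summands, we find $h\in\ell^1(G_n\times\N)$ with $\|f-h\|_1\le\epsilon$ such that each $h(\cdot,y)$ is supported on at most $rm=n$ points. By Lemma \ref{lem:forest},
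\[
  2(1-2\epsilon)\le2\|h\|_1\le\partial h\le\partial f+4\epsilon\le6\epsilon,
\]
which is false for $\epsilon=\frac16$.

\emph{The case $p=2$.} Now $\A$ is a $C^\ast$-algebra. Let $\phi$ be the limit of $(\tau_n)_n$ along a free ultrafilter. This is a state with $\phi(\lambda(1))=1$, with $\phi(\lambda(g))=0$ for $g\ne1$, and with $\phi(\lambda(g)a\lambda(g)^\ast)=\phi(a)$ for all $g$ and $a$. Let $\Hilbert$ be the Hilbert space obtained from $\A$ and the form $\langle a,b\rangle:=\phi(ab^\ast)$. Left multiplication by $\lambda(g)$ is isometric on $\Hilbert$, and it is the identity for $g=1$ because $\lambda(1)$ is idempotent. So $\Gamma$ acts unitarily on $\Hilbert$. For a finite sum $c=\sum_gc_g\lambda(g)$ with scalar coefficients, we have
\[
  \langle ca_k,ca_k\rangle\le\|a_k\|^2\phi(cc^\ast)=\|a_k\|^2\sum_g|c_g|^2.
\]
Hence $\delta_{(g,k)}\mapsto\lambda(g)a_k$ extends to a bounded, $\Gamma$-equivariant operator from $\ell^2(\Gamma\times\{1,\dots,r\})$ to $\Hilbert$. The partial isometry $V$ in its polar decomposition is equivariant as well, and $VV^\ast a_k=a_k$ in $\Hilbert$. The pointwise product
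\[
  \Phi(a\otimes b):=(V^\ast a)\,\overline{V^\ast(b^\ast)}
\]
defines a contraction from $\A\Tensor\A$ to $\ell^1(\Gamma\times\{1,\dots,r\})\subset\ell^1(\Gamma\times\N)$. For $f:=\Phi\dd$, we again have $\Phi(g\ast\dd)=gf$, and the values of $f$ add up to $\sum_k\langle VV^\ast a_k,b_k^\ast\rangle=\phi(\Delta\dd)$. So (\ref{eq:f}) holds, and Lemma \ref{lem:forest} yields $2(1-\epsilon)\le2\epsilon$, which is false too.
\end{proof}

\begin{remarks}
\item For $p\in(1,\infty)$, Theorem \ref{thm:non} is Runde's (\cite{Run1}), the case $p=2$ being older. For the endpoints, see \cite{Rea}, \cite{Oza}, and \cite{Ald}. Only the proof is claimed to be new.
\item Testing a diagonal on permutations of growing finite sets, slicing it along the unit vectors, and exploiting that $r$ does not depend on $n$ are ideas from \cite{Rea}, \cite{Pis}, \cite{Oza}, and \cite{Run1}. Our use of H\"older's inequality follows \cite[Lemma 2.1(i)]{Oza}. In \cite{Oza} and \cite{Run1}, the slices are trace class operators, whereas Lemma \ref{lem:sparse} lets us keep only their diagonals if $p\ne2$.
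\item Detecting almost disjoint supports by means of a square function is a classical technique (compare \cite{Dor}), and large girth is used as an obstruction to property A in \cite{Wil}. The case $p=2$ adapts ideas from \cite{Was} and \cite{Bun}.
\end{remarks}

\renewcommand{\baselinestretch}{1.0}
\end{document}
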